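\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\G}{\Gamma}
\newcommand{\q}{\mathbf{q}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Meff}{\M_{\mathrm{EFF}}}
\newcommand{\Msft}{\M_{\mathrm{SFT}}}
\newcommand{\St}{\operatorname{St}}

\begin{document}
\title{Translation-like actions on arbitrary graphs, height functions, and Medvedev degrees of subshifts on recursively presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
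\maketitle

\begin{abstract}
We characterize the connected graphs, locally finite or not, that admit a transitive translation-like action by $\Z$, as asked by Seward. We then classify the Medvedev degrees of effective subshifts on every infinite, finitely generated, recursively presented group $G$. They are zero and the $\Pi_1^0$ degrees above a threshold $\q(G)$, which vanishes exactly when $G$ has an infinite quotient with co-computably enumerable word problem. Both results extend theorems of Carrasco-Vargas, who treated locally finite graphs and groups with decidable word problem. Finally, every $\Pi_1^0$ degree is the threshold of some finitely presented group. This answers a question of Carrasco-Vargas in the negative, and disproves a conjecture of Barbieri and Carrasco-Vargas on subshifts of finite type.
\end{abstract}

\section{Introduction}

\subsection{Translation-like actions by $\Z$ on arbitrary graphs}

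The \emph{displacement} of an action $\ast$ of $\Z$ on the vertices of a connected graph $\G$ is $\sup_v d_\G(v,v\ast1)$. The action is \emph{translation-like} when it is free and has finite displacement. Whyte \cite{whyte} proposed such actions as a geometric substitute for subgroups. Seward \cite{seward} proved that an infinite connected graph of bounded degree has a transitive one exactly when it has at most two ends, and asked for a characterization valid for all graphs \cite[Problem 3.5]{seward}. Carrasco-Vargas settled the locally finite case, and left the general one open.

\begin{theorem}[\cite{cv}]\label{thm:cv-graphs}
An infinite, connected, locally finite graph with one or two ends has a transitive translation-like action by $\Z$ of displacement at most $3$.
\end{theorem}

When infinite degrees are allowed, one has to delete edges rather than vertices, and to do so in the powers $\G^k$. Let $e(\G)$ be the supremum of the number of infinite components that remain after deleting finitely many edges of $\G$.

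\begin{theorem}\label{thm:transitive}
A connected graph $\G$ has a transitive translation-like action by $\Z$ if and only if $V(\G)$ is countably infinite and $e(\G^k)\le2$ for some $k\ge1$. For the least such $k$, the least possible displacement lies between $k$ and $3k$.
\end{theorem}

For a locally finite graph $e(\G)$ is the number of ends. Thus the case $k=1$ extends Theorem~\ref{thm:cv-graphs} to countable graphs with the same constant. The non-transitive theorem of \cite{cv} (see also \cite{cgr}) extends to graphs of any cardinality.

\begin{theorem}\label{thm:nontransitive}
On any infinite connected graph, $\Z$ has a translation-like action of displacement at most $3$.
\end{theorem}

Orderings of vertices with jumps of length at most $3$ go back to Sekanina \cite{sek60,sek63}. He obtained one-way infinite orderings of locally finite one-ended graphs, and Heinrich obtained them for a class of graphs that are not locally finite (see \cite{geo}). We have not compared our arguments with those papers in detail, and we claim no novelty for the one-sided Proposition~\ref{prop:ray}.

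\subsection{Computability of height functions}

In \cite{cv}, information is written on a group along the orbits of a computable translation-like action with decidable orbit membership problem. On a recursively presented group, such an action can exist only if the word problem is decidable (Remark~\ref{rem:obstruction}). We will write information on the level sets of a function instead.

\begin{definition}\label{def:height}
Let $G$ be a group with a finite symmetric generating set $S$. A \emph{height function} is a map $f\colon G\to\Z$ such that:
\begin{enumerate}
\item $|f(gs)-f(g)|\le1$ for all $g\in G$ and $s\in S$;
\item for all $g\in G$ and $k\ge1$, there is $h\in G$ with $d_S(g,h)\le7k$ and $|f(h)-f(g)|\ge k$.
\end{enumerate}
\end{definition}

Word length on an infinite group is a height function, but computing it solves the word problem. We will see that less knowledge of $G$ suffices. To measure it we use Medvedev degrees, which compare sets according to how hard it is to compute one of their elements (Section~\ref{sec:prelim}).

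\begin{definition}
Let $Q(G)$ be the set of maps $\N\to S^*$ whose image is $\{w\in S^*\mid w_G\notin N\}$ for some normal subgroup $N$ of infinite index in $G$. The \emph{quotient degree} $\q(G)$ is the Medvedev degree of $Q(G)$.
\end{definition}

In words, $\q(G)$ is the difficulty of listing the nontrivial words of some infinite quotient of $G$.

\begin{theorem}\label{thm:height}
For every infinite finitely generated group $G$, the set of height functions on $G$ has Medvedev degree $\q(G)$.
\end{theorem}

\subsection{Medvedev degrees of effective subshifts}

Let $\PP$ be the class of $\Pi_1^0$ Medvedev degrees. Let $\Meff(G)$ and $\Msft(G)$ be the classes of degrees of nonempty effective subshifts and of nonempty subshifts of finite type on $G$. Both are contained in $\PP$ when $G$ is recursively presented. Simpson \cite{simpson} proved that $\Msft(\Z^2)=\PP$, and J.~Miller \cite{miller} that $\Meff(\Z)=\PP$. Carrasco-Vargas generalized the latter equality.

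\begin{theorem}[\cite{cv}]\label{thm:cv-medvedev}
If $G$ is infinite, finitely generated, and has decidable word problem, then $\Meff(G)=\PP$.
\end{theorem}

He asked whether recursive presentability is enough. Under that hypothesis it is known that the maximum of $\PP$ is attained \cite[Chapter 5]{thesis}. Our main result is the complete classification.

\begin{theorem}\label{thm:main}
Let $G$ be infinite, finitely generated, and recursively presented. Then $\q(G)\in\PP$, and
\[
\Meff(G)=\{0_\M\}\cup\{\ee\in\PP\mid \ee\ge\q(G)\}.
\]
\end{theorem}

This identifies the exact hypothesis under which the conclusion of Theorem~\ref{thm:cv-medvedev} holds.

\begin{corollary}\label{cor:all}
For $G$ as in Theorem~\ref{thm:main}, we have $\Meff(G)=\PP$ if and only if $G$ has an infinite quotient whose word problem is co-computably enumerable.
\end{corollary}

The condition holds, for instance, for every finitely presented group with infinitely many subgroups of finite index, whatever its word problem (Remark~\ref{rem:examples}). It can also fail, and there is no restriction on the threshold.

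\begin{theorem}\label{thm:realization}
For every $\dd\in\PP$ there is an infinite finitely presented group $G$ with $\q(G)=\dd$ and
\[
\Msft(G)=\Meff(G)=\{0_\M\}\cup\{\ee\in\PP\mid\ee\ge\dd\}.
\]
\end{theorem}

Any $\dd\ne0_\M$ gives a negative answer to the question above. If $\dd$ is the maximum of $\PP$, then exactly two degrees occur.

Barbieri and Carrasco-Vargas conjectured that $\Msft(G)=\PP$ for every infinite, finitely generated, recursively presented group that is not virtually free \cite[Conjecture 6.2]{bc}. This has been confirmed for virtually polycyclic groups and other classes in \cite{bc}, and for cocompact Fuchsian groups in \cite{bct}. The latter paper notes that its authors knew no recursively presented group with $\Msft(G)$ different from $\{0_\M\}$ and $\PP$. For $\dd\neq0_\M$, our groups have undecidable word problem and so are not virtually free. By Corollary~\ref{cor:all} they are counterexamples to the conjecture. Their closest precedent is C.~F.~Miller's finitely presented group all of whose nontrivial quotients have undecidable word problem \cite{cfmiller}.

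\subsection*{Paper structure}

Section~\ref{sec:prelim} collects definitions and quoted results. Theorems~\ref{thm:transitive} and~\ref{thm:nontransitive} are proved in Section~\ref{sec:graphs}, on which the later sections do not depend. Section~\ref{sec:height} contains the proof of Theorem~\ref{thm:height}, and Section~\ref{sec:medvedev} those of Theorems~\ref{thm:main} and~\ref{thm:realization}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph theory}

Our graphs are undirected and simple. This loses nothing, as loops and multiple edges do not affect the path metric $d_\G$. The power $\G^k$ has vertex set $V(\G)$, and joins distinct vertices at distance at most $k$ in $\G$. Deleting finitely many edges from a connected graph leaves finitely many components, and each vertex of infinite degree lies in an infinite one.

\begin{theorem}[\cite{sek60,karaganis}]\label{thm:cube}
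Let $u\ne v$ be vertices of a finite connected graph. Its vertices can be listed without repetition, from $u$ to $v$, with consecutive vertices at distance at most $3$.
\end{theorem}

\subsection{Words and finitely generated groups}

Throughout, $G$ is a group with a finite symmetric generating set $S$ and left-invariant word metric $d_S$. A word $w\in S^*$ has length $|w|$, has a formal inverse $w^{-1}\in S^*$, and represents the element $w_G\in G$. The empty word is $\epsilon$. The \emph{word problem} is the set $\{w\mid w_G=1_G\}$. The group is \emph{recursively presented} when this set is computably enumerable.

\subsection{Medvedev degrees and subshifts}

For $X,Y\subset\N^\N$, write $Y\le_\M X$ when a single oracle algorithm computes an element of $Y$ from any element of $X$. The classes of this preorder are the \emph{Medvedev degrees}, and $\deg(X)$ is the class of $X$. The least degree $0_\M$ consists of the sets with a computable element. The least upper bound $\deg(X)\vee\deg(Y)$ is the degree of $X\times Y$.

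A set $P\subset\{0,1\}^\N$ is $\Pi_1^0$ when there is a decidable $T\subset\{0,1\}^*$ such that $P$ consists of the sequences all of whose prefixes lie in $T$. The class $\PP$ consists of the degrees of nonempty $\Pi_1^0$ sets. It has a nonzero maximum; see \cite{hinman}.

We code $S^*$, $\Z$ and finite alphabets by natural numbers. For computational purposes, a function $x$ on $G$ is always identified with the function $w\mapsto x(w_G)$ on $S^*$. In this way, as in \cite{bc}, sets of functions on $G$ have Medvedev degrees without any hypothesis on the word problem. Changing $S$ amounts to a substitution on words, so these degrees and $\q(G)$ do not depend on $S$.

Let $A$ be a finite alphabet. A \emph{pattern coding} is a map $c\colon W\to A$ with $W\subset S^*$ finite. It \emph{appears} in $x\in A^G$ at $g$ when $x(gw_G)=c(w)$ for all $w\in W$. A \emph{subshift} is the set of all $x\in A^G$ in which no member of some family of pattern codings appears. It is \emph{effective} if the family can be taken computably enumerable \cite{abs}, and \emph{of finite type} (an SFT) if it can be taken finite.

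If $G$ is recursively presented, then the maps $S^*\to A$ that come from $A^G$ form a $\Pi_1^0$ set. Hence $\Msft(G)\subset\Meff(G)\subset\PP$ \cite[Observation 3.5]{bc}. We will use two further results.

\begin{theorem}[Cenzer and Hinman \cite{ch}]\label{thm:density}
If $\dd<\ee$ in $\PP$, then some degree in $\PP$ lies strictly between them.
\end{theorem}

\begin{theorem}[Simpson \cite{simpson}]\label{thm:simpson}
Every degree in $\PP$ is the degree of a nonempty SFT on $\Z^2$.
\end{theorem}

\section{Translation-like actions by $\Z$ on arbitrary graphs}\label{sec:graphs}

Here we prove Theorems~\ref{thm:transitive} and~\ref{thm:nontransitive}. As in \cite{cv}, we proceed by finite extensions that leave no finite component behind. The difference is that a vertex of infinite degree stays available as a passage after it has been visited.

\begin{definition}
A \emph{chain} in $\G$ is a family $(C_i,r_i)_{i\in J}$, where $J\subset\Z$ is an interval, such that the $C_i$ are pairwise disjoint finite sets of vertices inducing connected subgraphs, $r_i\in C_i$, and $d_\G(r_i,r_{i+1})\le2$ whenever $i,i+1\in J$. The vertices $r_i$ are its \emph{roots}, and it \emph{covers} the set $\bigcup_iC_i$.
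\end{definition}

\begin{lemma}\label{lem:chain}
If a chain indexed by $\Z$ covers $W$, then $\Z$ acts freely and transitively on $W$ with $d_\G(v,v\ast1)\le3$ for all $v\in W$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:cube} we can list $C_i$ with jumps of length at most $3$, starting at $r_i$ and ending at a neighbor of $r_i$ (or at $r_i$, if $|C_i|=1$). The last vertex is within distance $3$ of $r_{i+1}$. Concatenate these lists, and let $v\ast1$ be the successor of $v$.
\end{proof}

For the next two statements, $\G$ is countably infinite and connected, and $e(\G)=1$. Write $V=V(\G)$, and let $V_\infty$ be the set of vertices of infinite degree. For a finite set $F\subset V$, let $\G_F$ be obtained from $\G$ by deleting the vertices of $F\setminus V_\infty$ and the edges with both endpoints in $F$. Only finitely many edges disappear. Hence $\G_F$ has finitely many components, exactly one of them is infinite, and that one contains $V_\infty$.

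We call $F$ \emph{removable} when $\G_F$ is connected. The empty set is removable, and so is $\{o\}$ for $o\in V_\infty$.

\begin{lemma}\label{lem:extend}
Let $F$ be removable, and let $r,t\in V\setminus F$. There are a removable set $F'\supset F\cup\{r,t\}$ and a finite chain covering $F'\setminus F$, whose first root is $r$ and whose last root $u$ is within distance $2$ of $V\setminus F'$. If $t$ has a neighbor in $V_\infty$, we can take $u=t$.
\end{lemma}

\begin{proof}
Take a path $\pi$ from $r$ to $t$ in $\G_F$, and let $U$ be the set of its vertices outside $F$. Let $K$ be the infinite component of $\G_{F\cup U}$, and let $D$ be the set of vertices in its finite components. The set $D$ is finite and disjoint from $V_\infty$, and therefore from $F\cup U$. Put $F'=F\cup U\cup D$. Then $\G_{F'}=K$, so $F'$ is removable.

The vertex set of $\G_F$ is the disjoint union of $V(K)$, $D$ and $U\setminus V_\infty$. No edge of $\G$ joins a finite component of $\G_{F\cup U}$ to another component, because such an edge would have an endpoint outside $F\cup U$ and would belong to $\G_{F\cup U}$. Since $\G_F$ is connected, it follows that:
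\begin{enumerate}
\item[(a)] every finite component of $\G_{F\cup U}$ has a neighbor in $U$;
\item[(b)] some vertex of $U$ lies in $K$ or has a neighbor in $K$.
\end{enumerate}
A vertex of $K$ is outside $F'$ or has infinite degree, so it is within distance $1$ of $V\setminus F'$. By (b), some vertex of $U$ is within distance $2$ of $V\setminus F'$. Let $u$ be the last such vertex along $\pi$. Every neighbor of $V_\infty$ is within distance $2$ of $V\setminus F'$, so $u=t$ if $t$ is such a neighbor.

Consider a vertex of $\pi$ that lies in $F$. It belongs to $V_\infty$ and differs from $t$. Its successor along $\pi$ lies in $U$, since $\G_F$ has no edge inside $F$, and this successor is within distance $2$ of $V\setminus F'$. Consequently the vertices of $\pi$ in $F$ are never consecutive, and all come before $u$.

Let $r=r_0,\dots,r_m=u$ be the vertices of $U$ along $\pi$ up to $u$. We have shown that $d_\G(r_i,r_{i+1})\le2$, and that the part of $\pi$ after $u$ stays in $U$. With (a), this shows that each vertex of $U\cup D$ is joined to some $r_i$ by a path inside $U\cup D$. Start with $C_i=\{r_i\}$, and add the other vertices of $U\cup D$ one at a time, each to a set that already contains one of its neighbors. This gives the required chain.
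\end{proof}

\begin{proposition}\label{prop:ray}
Every $r\in V$ is the first root of a chain indexed by $\N$ that covers $V$.
\end{proposition}

\begin{proof}
Enumerate $V$, and apply Lemma~\ref{lem:extend} repeatedly, starting with $F=\emptyset$. At each step, $t$ is the first uncovered vertex. After the first step, the initial root is an uncovered vertex within distance $2$ of the previous last root. The concatenation of these finite chains covers $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
Suppose that $\ast$ is a transitive translation-like action of displacement $k$. Then $V(\G)$ is countably infinite, and $(v\ast n)_{n\in\Z}$ is a path in $\G^k$ through all vertices. Deleting finitely many edges leaves two tails of this path intact, and they contain all but finitely many vertices. Hence $e(\G^k)\le2$. This proves necessity and the lower bound.

For the converse and the upper bound, replace $\G$ by $\G^k$. We must then find a transitive action of displacement at most $3$, assuming $e(\G)\le 2$.

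Suppose that $e(\G)=2$, and delete finitely many edges so that two infinite components remain. Attach the finite components to these two, one at a time, along deleted edges. We obtain a partition $V(\G)=V_1\sqcup V_2$ into infinite sets that induce connected subgraphs $\G_1,\G_2$, with finitely many edges between them. We have $e(\G_1)=e(\G_2)=1$, as otherwise $e(\G)\ge3$. Take adjacent vertices $r\in V_1$ and $r'\in V_2$, and apply Proposition~\ref{prop:ray} to $(\G_1,r)$ and $(\G_2,r')$. The reverse of the first chain, followed by the second, is a chain indexed by $\Z$ that covers $V(\G)$. Lemma~\ref{lem:chain} applies.

Suppose that $e(\G)=1$. If $\G$ is locally finite, we use Theorem~\ref{thm:cv-graphs}. Otherwise fix $o\in V_\infty$, enumerate the vertices, and start with $F=\{o\}$. Given a removable $F\ni o$, apply Lemma~\ref{lem:extend} with $r$ a neighbor of $o$ outside $F$, and $t$ the first vertex outside $F$. This gives $F'$ and $u$. Apply the lemma again to $F'$, with $r\notin F'$ within distance $2$ of $u$, and with $t\notin F'$ a neighbor of $o$. The two chains concatenate to a finite chain whose first and last roots are neighbors of $o$.

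Repeating this gives finite chains $B_0,B_1,\dots$ of the same kind, which cover disjoint sets with union $V(\G)\setminus\{o\}$. Then $\dots,B_3,B_1,(\{o\},o),B_0,B_2,\dots$ is a chain, and Lemma~\ref{lem:chain} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nontransitive}]
By Lemma~\ref{lem:chain}, it suffices to partition the vertices into sets covered by chains indexed by $\Z$. Fix a rooted spanning tree, and let $T_v$ consist of $v$ and its descendants. Call $v$ \emph{light} if $T_v$ is finite, and \emph{heavy} otherwise. A \emph{hub} is a vertex with infinitely many light children. For a hub $v$ put $C_v=\{v\}$. For any other heavy vertex $v$, let $C_v$ be the union of $\{v\}$ and the sets $T_c$, where $c$ ranges over the light children of $v$. The sets $C_v$, together with the sets $T_c$ for light children $c$ of hubs, partition the vertices into finite connected sets.

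A heavy vertex that is not a hub has a heavy child; select one. These selections partition the heavy vertices into descending paths $v_0,v_1,\dots$. Each path is either infinite and without hubs, or ends at its only hub $v_m$. In both cases
\[
\dots,(C_{v_3},v_3),(C_{v_1},v_1),(C_{v_0},v_0),(C_{v_2},v_2),\dots
\]
is a chain. In the first case it is indexed by $\Z$. In the second it is finite, and its extreme roots are within distance $1$ of $v_m$. We then partition the light children $c$ of $v_m$ into countably infinite sets. Each of these gives a chain indexed by $\Z$ with terms $(T_c,c)$. Insert the finite chain between two consecutive terms of one of them.
\end{proof}

\begin{remark}
Three trees illustrate these statements.
\begin{enumerate}
\item Attach infinitely many leaves to one vertex of a bi-infinite path. Deleting finitely many vertices leaves at most two infinite components. Yet $e(\G^k)\ge3$ for all $k$, so there is no transitive translation-like action.
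\item Join the centers of three infinite stars to a new vertex by paths of length $m$. Then $e(\G^k)\ge3$ for $k\le m$, while $\G^k$ is complete for large $k$. So no single $k$ serves for all graphs.
\item Glue infinitely many paths of length $2$ at a common endpoint $o$. Then $e(\G)=1$. A free action of displacement at most $2$ would satisfy $o\in\{v\ast1,v\ast(-1)\}$ for every leaf $v$, which is impossible. So the constant $3$ is optimal.
\end{enumerate}
\end{remark}

\section{Computable height functions}\label{sec:height}

This section is devoted to Theorem~\ref{thm:height}. The group $G$ is infinite and finitely generated, and need not be recursively presented. Let us first explain why the method of \cite{cv} has to be replaced.

\begin{remark}\label{rem:obstruction}
Let $G$ be recursively presented. Suppose that a free action $\ast$ of $\Z$ on $G$ is computable on words, and that we can decide whether two words represent elements of the same orbit. Given $w$, decide whether $w_G$ is in the orbit of $1_G$. If not, then $w_G\ne1_G$. If so, search for the unique $n$ with $w_G=1_G\ast n$, and check whether $n=0$. Thus the word problem is decidable.
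\end{remark}

\subsection{From functions to quotients}

For a function $x$ from $G$ to $\Z$ or to a finite alphabet, put
\[
N_x=\{g\in G\mid x(agb)=x(ab)\text{ for all }a,b\in G\}.
\]

\begin{lemma}\label{lem:kernel}
The set $N_x$ is a normal subgroup, and $x$ factors through $G/N_x$. If $N_x$ has finite index, then $x$ is computable. If $X$ is a set of functions such that $N_x$ has infinite index for all $x\in X$, then $\deg(X)\ge\q(G)$.
\end{lemma}

\begin{proof}
The set $N_x$ is the kernel of the action of $G$ on the left translates of $x$, and $x(gb)=x(b)$ for $g\in N_x$. If $G/N_x$ is finite, its multiplication table and finitely many values of $x$ suffice to compute $x$. Finally, $w_G\notin N_x$ if and only if there are words $a,b$ with $x((awb)_G)\ne x((ab)_G)$. A single algorithm with oracle $x$ enumerates these words $w$. When $N_x$ has infinite index, its output lies in $Q(G)$.
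\end{proof}

\subsection{From quotients to height functions}

Fix $\eta\in Q(G)$, with associated normal subgroup $N$. All algorithms in this subsection use $\eta$ as an oracle, and do not otherwise depend on it. For words $u,v$, let $\rho(u,v)$ be the word distance between their images in $G/N$.

The relation $\rho(u,v)\ge n$ is semi-decidable: it says that $uav^{-1}$ is listed by $\eta$ for each of the finitely many words $a$ with $|a|<n$. Since $G/N$ is infinite, an exhaustive search computes words $t_k$, for $k\ge1$, with
\[
|t_k|=\rho(\epsilon,t_k)=3k.
\]

We may be unable to recognize the words that are trivial in $G/N$. We therefore compute a larger set of words that is still sparse. Building computable invariant sets for a co-computably enumerable equivalence relation by finite extensions is a known idea; compare \cite{imnn}. The point here is that sparseness can be maintained at the same time.

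\begin{lemma}\label{lem:sparse}
From $\eta$ we can compute the characteristic function of a set $L\subset S^*$ such that:
\begin{enumerate}
\item $\epsilon\in L$;
\item $\rho(u,v)\ge1$ whenever $u\in L$ and $v\notin L$;
\item $\rho(ut_k,v)\ge k$ for all $u,v\in L$ and $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
List $S^*$ computably and without repetition as $w_0=\epsilon,w_1,\dots$, and put $W_n=\{w_0,\dots,w_n\}$. Call a subset of $W_n$ \emph{$n$-admissible} if it satisfies the three conditions, with $v$ restricted to $W_n$ in the second one.

The inequality in the third condition holds automatically when $k\ge\max\{|u|,|v|\}$, because then
\[
\rho(ut_k,v)\ge\rho(ut_k,u)-\rho(u,v)\ge3k-2k=k.
\]
Thus only finitely many lower bounds on $\rho$ have to be verified, and $n$-admissibility is semi-decidable. The same estimate shows that $L_0=\{\epsilon\}$ is $0$-admissible.

Suppose that $L_n$ is $n$-admissible. If $\rho(u,w_{n+1})=0$ for some $u\in L_n$, then $L_n\cup\{w_{n+1}\}$ is $(n+1)$-admissible, since the inequalities depend only on images in $G/N$. Otherwise $L_n$ itself is $(n+1)$-admissible. We need not know which case holds. Run the semi-decision procedure on both candidates in parallel, and let $L_{n+1}$ be the first one accepted.

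The set $L=\bigcup_nL_n$ satisfies the three conditions. It is computable from $\eta$ because $L\cap W_n=L_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
A height function $f$ is unbounded, so $N_f$ has infinite index. By Lemma~\ref{lem:kernel}, the set of height functions has degree at least $\q(G)$.

Conversely, given $\eta\in Q(G)$, take $L$ as in Lemma~\ref{lem:sparse} and define
\[
f(w)=\min\{|a|\mid a\in S^*,\ wa\in L\}.
\]
By the second condition, membership in $L$ depends only on the image in $G/N$. In particular $ww^{-1}\in L$, so $f$ is total and computable from $\eta$. It also follows that $f(w)=\min_{v\in L}\rho(w,v)$. Hence $f$ defines a function on $G$ that satisfies the first condition of Definition~\ref{def:height}.

For the second condition, fix $w$ and $k$, and take $a$ with $wa\in L$ and $|a|=f(w)$. If $f(w)\ge k$, then the prefix $a'$ of $a$ of length $k$ satisfies $f(wa')\le f(w)-k$. If $f(w)<k$, then $|at_{2k}|<7k$, and the third condition of Lemma~\ref{lem:sparse} gives $f(wat_{2k})\ge2k>f(w)+k$.
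\end{proof}

\section{Medvedev degrees of effective subshifts}\label{sec:medvedev}

We now deduce the classification from Theorem~\ref{thm:height}, and then construct groups with a prescribed quotient degree. Throughout, $P\subset\{0,1\}^\N$ is a nonempty $\Pi_1^0$ set.

\subsection{The subshift $X_P$, and the proof of Theorem~\ref{thm:main}}

Let $G$ be infinite and finitely generated. We will store a point of $P$ as the ratio between the variations of two Lipschitz functions on $G$. Two familiar devices are involved: recording a Lipschitz function by its local increments, as in \cite{cohen}, and coding a real number $\alpha$ by the increments of $\lfloor\alpha n\rfloor$, as in \cite{kari}.

For $p\in\{0,1\}^\N$ put
\[
\alpha(p)=\sum_{i\ge0}(1+p_i)\,4^{-(i+1)^2}\in(0,1).
\]
This number is irrational, since its expansion in base $4$ is not eventually periodic. If $p$ and $p'$ first differ at $i$, then $|\alpha(p)-\alpha(p')|\ge\frac12\,4^{-(i+1)^2}$. Hence $p$ and the real number $\alpha(p)$ can be uniformly computed from each other.

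Let $A=(\Z/3\Z)^2$, and let $\langle a\rangle\in\{-1,0,1\}$ be the representative of $a\in\Z/3\Z$. For $x=(x_1,x_2)\in A^G$, $g\in G$, $w=s_1\dots s_n\in S^*$ and $j\in\{1,2\}$, define
\[
\Delta_j^x(g,w)=\sum_{i=1}^n\big\langle x_j(gs_1\cdots s_i)-x_j(gs_1\cdots s_{i-1})\big\rangle.
\]

\begin{definition}
The set $X_P$ consists of the $x\in A^G$ such that, for every $g\in G$:
\begin{enumerate}
\item[(X1)] for each $k\ge1$ there is a word $w$ with $|w|\le7k$ and $|\Delta_1^x(g,w)|\ge k$;
\item[(X2)] there is $p\in P$ such that $|\Delta_2^x(g,w)-\alpha(p)\Delta_1^x(g,w)|\le1$ for all words $w$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:effective}
The set $X_P$ is an effective subshift.
\end{proposition}

\begin{proof}
Let $c$ be a pattern coding whose domain is the set of words of length at most $7k$, for some $k\ge1$. For $w$ in this domain, define $\Delta_j^c(w)$ by the sum above, using the values of $c$ on the prefixes of $w$. If $c$ appears in $x$ at $g$, then $\Delta_j^c(w)=\Delta_j^x(g,w)$. We forbid $c$ if $|\Delta_1^c(w)|<k$ for all $w$ in its domain, or if the set
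\[
P_c=\{p\in P\mid |\Delta_2^c(w)-\alpha(p)\Delta_1^c(w)|\le1\text{ whenever }|w|\le7k\}
\]
is empty. The first condition is decidable. The set $P_c$ is $\Pi_1^0$ uniformly in $c$, so its emptiness is semi-decidable by compactness. The forbidden family is therefore computably enumerable.

No forbidden coding appears in an element of $X_P$. Conversely, suppose that none appears in $x$, and fix $g$. Then (X1) holds. The codings that appear at $g$ for $k=1,2,\dots$ give a decreasing sequence of nonempty compact sets $P_c$. Any point of their intersection witnesses (X2).
\end{proof}

\begin{theorem}\label{thm:join}
For every infinite finitely generated group $G$, the subshift $X_P$ is nonempty and
\[
\deg(X_P)=\deg(P)\vee\q(G).
\]
\end{theorem}

\begin{proof}
Suppose that we are given $p\in P$ and $\eta\in Q(G)$. Such an $\eta$ exists because $G$ is infinite. Compute a height function $f$ by Theorem~\ref{thm:height}, and let $f'(g)=\lfloor\alpha(p)f(g)\rfloor$. We can compute $f'$, since $\alpha(p)f(g)$ is irrational unless $f(g)=0$. Put
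\[
x(g)=(f(g)\bmod3,\ f'(g)\bmod3).
\]
Both $f$ and $f'$ change by at most $1$ along a generator. Therefore
\[
\Delta_1^x(g,w)=f(gw_G)-f(g),\qquad\Delta_2^x(g,w)=f'(gw_G)-f'(g).
\]
Now (X1) follows from Definition~\ref{def:height}. Condition (X2) holds because two fractional parts differ by less than $1$. Thus $x\in X_P$, and $\deg(X_P)\le\deg(P)\vee\q(G)$.

Next let $x\in X_P$ be arbitrary. Write $\Delta_j(w)=\Delta_j^x(1_G,w)$, and let $p$ witness (X2) at $1_G$. For each $k$, we can use $x$ to find $w$ with $|\Delta_1(w)|\ge k$. Then
\[
\left|\frac{\Delta_2(w)}{\Delta_1(w)}-\alpha(p)\right|\le\frac1k.
\]
So $\alpha(p)$, and hence $p$, is computed uniformly from $x$. This shows $\deg(X_P)\ge\deg(P)$.

Finally, suppose that $N_x$ has finite index $m$. Choose $w$ with $|\Delta_1(w)|\ge m$. As $G/N_x$ has $m$ elements, there is a word $v$ with $|v|<m$ and $(wv)_G\in N_x$. The word $u=wv$ satisfies $|\Delta_1(u)|\ge m-|v|>0$. Since $x(u_Gg)=x(g)$ for all $g$, we have $\Delta_j(u^n)=n\Delta_j(u)$. By (X2),
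\[
n\,|\Delta_2(u)-\alpha(p)\Delta_1(u)|\le1\quad\text{for all }n\ge1.
\]
This makes $\alpha(p)$ rational, a contradiction. Hence $N_x$ has infinite index for every $x\in X_P$, and Lemma~\ref{lem:kernel} gives $\deg(X_P)\ge\q(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $\Meff(G)\subset\PP$. For $P=\{0,1\}^\N$, the effective subshift $X_P$ has degree $\q(G)$, so $\q(G)\in\PP$. The full shift has degree $0_\M$. If $\deg(P)\ge\q(G)$, then $X_P$ has degree $\deg(P)$. Thus all the stated degrees are attained.

Conversely, a subshift $X$ of nonzero degree has no computable element. By Lemma~\ref{lem:kernel}, $N_x$ has infinite index for every $x\in X$, and so $\deg(X)\ge\q(G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The condition on $G$ says that $Q(G)$ has a computable element, that is, $\q(G)=0_\M$. In this case Theorem~\ref{thm:main} gives $\Meff(G)=\PP$. Otherwise Theorem~\ref{thm:density} provides a degree in $\PP$ strictly between $0_\M$ and $\q(G)$, and this degree is not attained.
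\end{proof}

\begin{remark}\label{rem:examples}
Suppose that $G$ is finitely presented and has infinitely many subgroups of finite index. We can list the homomorphisms from $G$ to finite symmetric groups, and the intersection of their kernels has infinite index. Hence $\q(G)=0_\M$. The same conclusion holds for any finitely generated group that has a subgroup of infinite index with decidable membership problem: take for $N$ the intersection of its conjugates.
\end{remark}

\subsection{A finitely presented ring associated to $P$}

We turn to Theorem~\ref{thm:realization}. Following the classical practice of imitating a machine by defining relations, we first build a ring. Rings are associative and unital.

A \emph{counter machine} has finitely many states, including $\theta_{\rm start}$ and $\theta_{\rm halt}$, and $m$ counters with values in $\N$. Each state $\theta\ne\theta_{\rm halt}$ carries exactly one instruction, of one of the following types. We attach to each instruction one or two labeled transitions, whose labels will be elements of the ring.
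\begin{enumerate}
\item Increment counter $i$ and go to $\theta'$. The transition is $(\theta,a_i,\theta')$.
\item If counter $i$ is positive, decrement it and go to $\theta'$; otherwise go to $\theta''$. The transitions are $(\theta,\bar a_i,\theta')$ and $(\theta,1-\bar a_ia_i,\theta'')$.
\item Read the next input bit; go to $\theta'$ if it is $0$, and to $\theta''$ if it is $1$. The transitions are $(\theta,b_0,\theta')$ and $(\theta,b_1,\theta'')$.
\end{enumerate}
The \emph{run} on an input $p\in\{0,1\}^\N$ is the resulting sequence of triples $(\theta,n,h)$, starting at $(\theta_{\rm start},0,0)$. Here $n\in\N^m$ records the counters, and $h$ is the number of bits already read.

Let $T$ be a decidable set of words that defines $P$. Counter machines can evaluate every computable function \cite{minsky}. We can therefore fix one that repeats the following routine: test whether the word read so far lies in $T$, halt if it does not, and read one more bit if it does. On input $p\notin P$ this machine halts. On input $p\in P$ it runs forever and reads every bit.

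Let $R$ be the ring with generators $a_i,\bar a_i$ for $1\le i\le m$, generators $b_0,b_1,c,v,\iota,\kappa$, and one generator $z_\theta$ for each state, subject to the following finitely many relations.
\begin{enumerate}
\item[(R1)] $a_i\bar a_i=1$. Both $a_i$ and $\bar a_i$ commute with $b_0,b_1$, and with $a_j,\bar a_j$ for $j\ne i$.
\item[(R2)] $v\bar a_i=0$, $\ (b_0+b_1)c=1$, and $\iota v\kappa=1$.
\item[(R3)] $vz_{\theta_{\rm start}}=v$, $\ z_{\theta_{\rm halt}}=0$, and $z_\theta\lambda z_{\theta'}=z_\theta\lambda$ for every transition $(\theta,\lambda,\theta')$.
\end{enumerate}
For a binary word $\sigma=\sigma_0\dots\sigma_{h-1}$, write $b_\sigma=b_{\sigma_0}\cdots b_{\sigma_{h-1}}$.

\begin{lemma}\label{lem:halt}
If $p\notin P$, then $vb_\sigma=0$ for some prefix $\sigma$ of $p$.
\end{lemma}

\begin{proof}
Put $y(n,\sigma)=va_1^{n_1}\cdots a_m^{n_m}b_\sigma$, and let $\delta_i\in\N^m$ be the $i$-th unit vector. By (R1) and (R2),
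\[
y(n,\sigma)a_i=y(n+\delta_i,\sigma),\qquad y(n,\sigma)b_j=y(n,\sigma j),
\]
and $y(n,\sigma)\bar a_i=y(n-\delta_i,\sigma)$ if $n_i>0$. If $n_i=0$, then $y(n,\sigma)\bar a_i=0$, and so $y(n,\sigma)(1-\bar a_ia_i)=y(n,\sigma)$.

To a triple $(\theta,n,h)$ in the run on $p$, associate the element $y=y(n,p_0\dots p_{h-1})$. These identities show that a step along the transition $(\theta,\lambda,\theta')$ replaces $y$ by $y\lambda$. We claim that $yz_\theta=y$ throughout the run. This holds initially by (R3). It is preserved by each step, since
\[
y\lambda z_{\theta'}=yz_\theta\lambda z_{\theta'}=yz_\theta\lambda=y\lambda.
\]
The run reaches $\theta_{\rm halt}$, so $y(n,\sigma)=0$ for some $n$ and some prefix $\sigma$ of $p$. Multiplying on the right by $\bar a_1^{n_1}\cdots\bar a_m^{n_m}$ gives $vb_\sigma=0$.
\end{proof}

Let $M$ be the free abelian group with basis $\mathcal B=\N^m\times\N\times\N$.

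\begin{lemma}\label{lem:module}
For each $p\in P$ there is a right $R$-module structure on $M$ in which the action of every generator is computable, uniformly from $p$.
\end{lemma}

\begin{proof}
Fix a computable bijection $\nu\colon\mathcal B\to\N$. For $\beta=(n,h,\ell)\in\mathcal B$ set
\begin{align*}
\beta a_i&=(n+\delta_i,h,\ell), & \beta\bar a_i&=(n-\delta_i,h,\ell)\ \text{ if }n_i>0,\\
\beta b_j&=(n,h+1,\ell)\ \text{ if }p_h=j, & \beta c&=(n,h-1,\ell)\ \text{ if }h>0,\\
\beta\iota&=(0,0,\nu(\beta)), & \beta\kappa&=\nu^{-1}(\ell),\\
\beta v&=\beta\ \text{ if }n=0\text{ and }h=0, & \beta z_\theta&=\beta\ \text{ if }(\theta,n,h)\text{ is in the run on }p.
\end{align*}
Whenever a stated condition fails, the value is the zero element of $M$. We can decide from $p$ whether $(\theta,n,h)$ is in the run, by simulating the machine until it has read $h+1$ bits. So all these maps are uniformly computable from $p$.

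Relations (R1) and (R2) follow directly from the formulas. The first two relations in (R3) hold because the run starts at $(\theta_{\rm start},0,0)$ and never halts. For the last one, it suffices to consider $\beta=(n,h,\ell)$ with $(\theta,n,h)$ in the run. If $(\theta,\lambda,\theta')$ is not the transition taken from this triple, then $\beta\lambda=0$. If it is, then $\beta\lambda=(n',h',\ell)$, where $(\theta',n',h')$ is the next triple of the run. In both cases $\beta\lambda z_{\theta'}=\beta\lambda$.
\end{proof}

\subsection{Steinberg groups, and the proof of Theorem~\ref{thm:realization}}

We pass from rings to groups by a standard construction. The \emph{Steinberg group} $\St_n(R)$ has generators $x_{ij}(r)$, for distinct $i,j\in\{1,\dots,n\}$ and $r\in R$, and relations
\begin{align*}
x_{ij}(r)x_{ij}(s)&=x_{ij}(r+s),\\
[x_{ij}(r),x_{jk}(s)]&=x_{ik}(rs)&&\text{for distinct }i,j,k,\\
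[x_{ij}(r),x_{kl}(s)]&=1&&\text{for }j\ne k\text{ and }i\ne l.
\end{align*}

\begin{theorem}[Krsti\'c and McCool \cite{km}]\label{thm:km}
If $R$ is a finitely presented ring and $n\ge4$, then $\St_n(R)$ is finitely presented.
\end{theorem}

From now on $G=\St_4(R)$, where $R$ is the ring associated to $P$. Let $S$ consist of the elements $x_{ij}(r)^{\pm1}$, where $r$ is $1$ or a generator of $R$. Given any $r\in R$ as a polynomial in the generators, the first two Steinberg relations let us compute a word in $S^*$ representing $x_{ij}(r)$. In particular, $S$ generates $G$.

For $p\in P$, Lemma~\ref{lem:module} yields a right action of $G$ on $M^4$ by elementary matrices: $x_{ij}(r)$ acts on $\xi=(\xi_1,\dots,\xi_4)$ by adding $\xi_ir$ to $\xi_j$. The map $(\xi,w)\mapsto\xi w_G$ is uniformly computable from $p$.

\begin{proposition}\label{prop:qdegree}
The group $G$ is infinite, and $\q(G)=\deg(P)$.
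\end{proposition}

\begin{proof}
Given $p\in P$, let $N$ be the kernel of the corresponding action on $M^4$. It has infinite index, because $x_{12}(1)$ acts with infinite order. Using $p$, we can enumerate the words that move some vector, and these are the words with $w_G\notin N$. Hence $G$ is infinite and $\q(G)\le\deg(P)$.

Conversely, let $\eta\in Q(G)$, with associated normal subgroup $N$. Define
\[
I=\{r\in R\mid x_{ij}(r)\in N\text{ for all }i\ne j\}.
\]
The first Steinberg relation shows that $I$ is an additive subgroup. The second one, with the normality of $N$, shows that $I$ is a two-sided ideal. It is proper since $N\ne G$. Moreover, the relation $r\notin I$ is semi-decidable from $\eta$, for $r$ given as a polynomial.

Since $\iota v\kappa=1$, we have $v\notin I$. For every binary word $\sigma$, (R2) gives
\[
vb_\sigma=(vb_{\sigma0}+vb_{\sigma1})c.
\]
Thus $vb_\sigma\notin I$ implies $vb_{\sigma j}\notin I$ for some $j\in\{0,1\}$, and a parallel search finds such a $j$. Starting from the empty word, we compute, uniformly from $\eta$, a sequence $p$ with $vb_\sigma\notin I$ for every prefix $\sigma$. By Lemma~\ref{lem:halt}, $p\in P$. Hence $\deg(P)\le\q(G)$.
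\end{proof}

To obtain subshifts of finite type, we use the homomorphism $\gamma\colon\Z^2\to G$ given by $\gamma(k,l)=x_{12}(k)x_{13}(l)$.

\begin{lemma}\label{lem:equivariant}
From $p\in P$ we can uniformly compute a map $\varphi\colon G\to\Z^2$ such that $\varphi(g\gamma(t))=\varphi(g)+t$ for all $g\in G$ and $t\in\Z^2$.
\end{lemma}

\begin{proof}
Fix computable enumerations of $M^4$ and $\mathcal B$, and consider the action associated to $p$. Given $g$, let $\xi$ be the first vector with $(\xi g)_1\ne0$. It exists because $g$ acts bijectively. Let $\beta$ be the first basis element with nonzero coefficient in $(\xi g)_1$, and let $\mu_j\in\Z$ be the coefficient of $\beta$ in $(\xi g)_j$. Put
\[
\varphi(g)=\big(\lfloor\mu_2/\mu_1\rfloor,\ \lfloor\mu_3/\mu_1\rfloor\big).
\]
This value depends only on the action of $g$, and can be computed from $p$ and any word for $g$. The element $\gamma(k,l)$ does not alter first coordinates. Replacing $g$ by $g\gamma(k,l)$ therefore preserves $\xi$, $\beta$ and $\mu_1$, and replaces $(\mu_2,\mu_3)$ by $(\mu_2+k\mu_1,\mu_3+l\mu_1)$.
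\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Choose $P$ with $\deg(P)=\dd$, and let $G$ be as above. By Theorem~\ref{thm:km} and Proposition~\ref{prop:qdegree}, $G$ is finitely presented and infinite, and $\q(G)=\dd$. Theorem~\ref{thm:main} gives the formula for $\Meff(G)$. Since $0_\M\in\Msft(G)\subset\Meff(G)$, it remains to realize each $\ee\in\PP$ with $\ee\ge\dd$ by an SFT.

By Theorem~\ref{thm:simpson}, there is an SFT $Y\subset B^{\Z^2}$ of degree $\ee$, on some finite alphabet $B$. Consider its free extension to $G$, as in \cite{bc}:
\[
X=\{x\in B^G\mid\text{for all }g\in G,\text{ the map }t\mapsto x(g\gamma(t))\text{ lies in }Y\}.
\]
This is an SFT, defined by transporting the forbidden patterns of $Y$ through $\gamma$. The map $x\mapsto x\circ\gamma$ shows that $\deg(X)\ge\ee$. Given $y\in Y$ and $p\in P$, Lemma~\ref{lem:equivariant} lets us compute $y\circ\varphi$, which lies in $X$. Hence $X$ is nonempty and $\deg(X)\le\ee\vee\dd=\ee$.
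\end{proof}

By Lemma~\ref{lem:kernel}, the lower bound $\q(G)$ applies to every subshift of nonzero degree. This suggests the following amendment of the conjecture in \cite{bc}, which agrees with it for groups with decidable word problem.

\begin{question}
Let $G$ be finitely generated, recursively presented, and not virtually free. Does every $\ee\in\PP$ with $\ee\ge\q(G)$ belong to $\Msft(G)$?
\end{question}

\end{document}
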